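\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Kh}{\widehat{K_0}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\ov}{\overline}

\begin{document}

\title{Rescaled metrics and the relative fixed point formula of Lefschetz type in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of S. Tang's relative fixed point formula in Arakelov geometry, and of his arithmetic concentration theorem, under the original hypotheses. As in the earlier proofs, the analytic torsion is controlled by the immersion formula of J.-M. Bismut and X. Ma. Tang's other two main ingredients are R. Thomason's concentration theorem and the axiomatic theory of Bott-Chern classes of non-acyclic complexes. We replace the first by a B\'ezout identity and the second by interpolation in a parameter which rescales the metrics.

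\tableofcontents

\section{Introduction}

In \cite{T1}, S. Tang extended the arithmetic Lefschetz formula of K. K\"ohler and D. Roessler \cite{KR1} to families. We begin with his statement; the definitions are recalled in the following sections.

Let $f:X\to Y$ be a flat equivariant morphism of $\mu_n$-equivariant arithmetic varieties. Suppose that $f$ is smooth over $\C$ and that $f^{-1}(Y_{\mu_n})$ is regular. Write $\tau$ for restriction to a fixed point subscheme. The theorem asserts that, for an explicit element $M(f)$ built from normal bundles and the equivariant $R$-genus, the square
\[
\xymatrix{
\Kh(X,\mu_n) \ar[rr]^-{M(f)\cdot\tau} \ar[d]_{f_*} && \Kh(X_{\mu_n},\mu_n)_\rho \ar[d]^{{f_{\mu_n}}_*}\\
\Kh(Y,\mu_n) \ar[rr]^-{\tau} && \Kh(Y_{\mu_n},\mu_n)_\rho}
\]
is commutative.

A formula of this kind was conjectured in \cite{KR2}, where a proof by deformation to the normal cone was proposed. The shortest proof known to us is Tang's. He applies the immersion formula of J.-M. Bismut and X. Ma \cite{BM} to $i:X_{\mu_n}\hookrightarrow X$, after proving an arithmetic concentration theorem for $i$. That theorem has two ingredients. One is R. Thomason's concentration theorem \cite{Th}, which comes from higher $K$-theory. The other is the self-intersection formula
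\begin{equation}\label{self}
\sum_k(-1)^k\,\tau(\ov\xi_k)+T_g(\ov\xi)=\lambda_{-1}(\ov N^\vee)\cdot\ov\eta ,
\end{equation}
in which $\ov\xi$ resolves $i_*\ov\eta$, $T_g(\ov\xi)$ is Bismut's singular current and $N$ is the normal bundle. To obtain (\ref{self}), Tang extends to the equivariant case Ma's axiomatic characterization of the Bott-Chern classes of non-acyclic complexes \cite{Ma2}, and checks the axioms for two different constructions. A second proof \cite[Section 9]{T2} goes through the deformation to the normal cone. The later generalizations \cite{T3,T4} also rest on concentration theorems.

We keep Tang's plan of testing the formula on sheaves supported on $X_{\mu_n}$, and we replace both ingredients by elementary arguments. For the first, a B\'ezout identity between Koszul complexes is enough. For the second, we multiply lengths in $\xi|_{X_{\mu_n}}$ by $t$ on the boundaries and by $t^{-1}$ on the orthogonal complement of the cycles. Since forms of positive degree are nilpotent, the difference between the two sides of (\ref{self}) is then a finite sum of terms in $t^j$ and $t^j\log t$ with $j\geq1$. A rational combination of its values at $t=1,2,4,\ldots$ cancels all these terms. The immersion formula holds for each value of $t$, and the fixed point formula follows. Outside the immersion formula, this argument uses nothing about the singular current of a resolution except its definition.

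The immersion formula, a theorem of complex geometry and the source of the $R$-genus, is the one deep result which we quote, exactly as \cite{T1} does. Our other quotations are foundational facts which predate \cite{T1}, and each is stated where it is needed. The algebraic statement of Section 2 is known from the work of G. Quart \cite{Qa} and Thomason \cite{Th}, and the use of an ambient projective space for such questions is classical (cf. \cite{BFQ,Qa}). Rescaling a metric along a subbundle in order to compute secondary forms goes back to R. Bott and S. S. Chern \cite{BC}; see also \cite{Ta}. What we add is its application to the singular current, together with the cancellation by interpolation.

Section 2 contains the algebraic argument. Sections 3 and 4 collect definitions and quoted results. The rescaling argument and the concentration theorem occupy Section 5, and the fixed point formula is proved in Section 6.

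\section{Algebraic concentration in degree zero}

We fix an arithmetic ring $D$, that is, a regular excellent Noetherian domain with a finite conjugation-invariant set of embeddings into $\C$. Let $\mu_n$ be the diagonalisable group scheme over $D$ with character group $\Z/n\Z$. An \emph{equivariant arithmetic variety} is a regular projective $D$-scheme $X$ with a $\mu_n$-action and an equivariant very ample line bundle. All sheaves and morphisms below are equivariant.

Throughout, $Z=X_{\mu_n}$ is the fixed point subscheme, $i:Z\hookrightarrow X$ is the inclusion and $N$ is its normal bundle. The scheme $Z$ is regular and $N$ has no invariant part \cite[Proposition 2.12]{KR1}. By a \emph{resolution} we mean a finite resolution by vector bundles. Every coherent sheaf has one, every short exact sequence of coherent sheaves lifts to a short exact sequence of resolutions, and any two resolutions of a sheaf are quotients of a third (cf. \cite[proof of Proposition 4.2]{KR1}).

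The Grothendieck group $K_0(X,\mu_n)$ is an algebra over $R(\mu_n)=\Z[T]/(1-T^n)$, where $T$ is the class of the trivial line bundle $I$ of degree $1\in\Z/n\Z$. Let $\rho$ be the prime ideal generated by the $n$-th cyclotomic polynomial $\Phi_n$. Then $R(\mu_n)_\rho$ is the field $\Q[T]/(\Phi_n)$. In particular, every module localized at $\rho$ is a $\Q$-vector space.

\begin{prop}\label{span}
Let $f:X\to Y$ be a morphism of equivariant arithmetic varieties. Then $K_0(X,\mu_n)_\rho$ is spanned over $R(\mu_n)_\rho$ by the classes $[i_*\eta]$, where $\eta$ is a vector bundle on $Z$ such that $i_*\eta$ has a resolution by $f$-acyclic bundles.
\end{prop}

\begin{proof}
Embed $X$ in a projective space by homogeneous sections $s_0,\ldots,s_e$ of a very ample line bundle $L$, of degrees $d_a\in\Z/n\Z$. Put $\ell=[L]$ and
\[
p_k(z)=\prod_{d_a\neq k}(1-T^{-d_a}z),\qquad k\in\Z/n\Z .
\]
For a vector bundle $E$, the element $p_k(\ell)[E]$ is the class of the Koszul complex
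\[
E\otimes\bigotimes_{d_a\neq k}\big(\mathcal O_X\xrightarrow{\ s_a\ }L\otimes I^{-d_a}\big).
\]
Its homology is annihilated by the $s_a$ with $d_a\neq k$. These sections cut out a linear subspace on which $\mu_n$ acts trivially, so the homology sheaves are $\mathcal O_Z$-modules. Resolving them on $Z$, we see that $p_k(\ell)[E]$ is a combination of classes $[i_*\eta]$.

Over the field $R(\mu_n)_\rho$, the roots of $p_k$ lie among the $T^j$ with $j\neq k$. Thus the $p_k$ have no common root and generate the unit ideal. Hence the classes $[i_*\eta]$ span $K_0(X,\mu_n)_\rho$.

The Koszul complex of all the $s_a$ is exact, so $1=\ell\,q(\ell)$ for some $q\in R(\mu_n)[z]$. For every $m$, therefore, $[i_*\eta]=\ell^mq(\ell)^m[i_*\eta]$ is a combination of classes $[i_*(\eta\otimes i^*L^j)]$ with $j\geq m$. If $\xi$ resolves $i_*\eta$ and $m$ is large, the resolutions $\xi\otimes L^j$ are $f$-acyclic by Serre's vanishing theorem.
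\end{proof}

\section{Equivariant arithmetic $K_0$-groups}

We follow \cite{KR1}, with the sign conventions of \cite{T1}. A fixed primitive $n$-th root of unity $\zeta_n$ acts on $X(\C)$ by an automorphism $g$ whose fixed locus is $Z(\C)$. All metrics are invariant under $g$ and under the complex conjugation $F_\infty$. Let $A(Z)$ be the space of sums of smooth $(p,p)$-forms $\omega$ on $Z(\C)$ with $F_\infty^*\omega=(-1)^p\omega$, and let $\At(Z)$ be its quotient by $\mathrm{Im}\,\partial+\mathrm{Im}\,\ov\partial$.

On $Z$, a hermitian bundle $\ov E$ is the orthogonal sum of its homogeneous parts $\ov E_{(k)}$, $k\in\Z/n\Z$. With $\lambda_{-1}=\sum_j(-1)^j\wedge^j$, one sets
\[
\ch_g(\ov E)=\sum_k\zeta_n^k\,\ch(\ov E_{(k)}),\qquad
\Td_g(\ov E)=\Td(\ov E_{(0)})\prod_{k\neq0}\ch_g\big(\lambda_{-1}(\ov E_{(k)}^\vee)\big)^{-1}.
\]
An exact sequence $\ov\varepsilon:0\to\ov E'\to\ov E\to\ov E''\to0$ has secondary classes $\widetilde\phi_g(\ov\varepsilon)\in\At(Z)$ for $\phi=\ch,\Td$. They satisfy $\mathrm{dd}^c\widetilde\phi_g(\ov\varepsilon)=\phi_g(\ov E'\oplus\ov E'')-\phi_g(\ov E)$ and vanish when $\ov\varepsilon$ is orthogonally split.

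\begin{defn}
The group $\Kh(X,\mu_n)$ is generated by the group $\At(Z)$ and by the hermitian bundles on $X$, subject to the relations $\ov E'-\ov E+\ov E''=\widetilde\ch_g(\ov\varepsilon)$. Its product is given by
\[
\ov E\cdot\ov E'=\ov E\otimes\ov E',\qquad \ov E\cdot\alpha=\ch_g(\ov E)\wedge\alpha,\qquad \alpha\cdot\alpha'=\mathrm{dd}^c\alpha\wedge\alpha' ,
\]
and $T$ acts as $I$ with the trivial metric.
\end{defn}

By construction we have an exact sequence of $R(\mu_n)$-modules
\begin{equation}\label{seq}
\At(Z)\longrightarrow\Kh(X,\mu_n)\longrightarrow K_0(X,\mu_n)\longrightarrow0 .
\end{equation}
For a complex or a graded hermitian bundle we write $[\ov E]=\sum_k(-1)^k\ov E_k$. An exact complex then satisfies $[\ov E]=\widetilde\ch_g(\ov E)$. A coherent sheaf which is locally free and metrized on $X(\C)$ also has a class in $\Kh(X,\mu_n)$, defined by imposing this relation on a resolution. The relation then holds for all exact complexes of such sheaves (cf. \cite[Proposition 4.2]{KR1}).

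The following facts serve only to define $M(f)$ and to rewrite it.

\begin{lem}[{\cite[Lemmas 4.5 and 7.1]{KR1}}]\label{lambda}
If a hermitian bundle $\ov E$ on $Z$ has no invariant part, then $\lambda_{-1}(\ov E^\vee)$ is a unit of $\Kh(Z,\mu_n)_\rho$. For an exact sequence $\ov\varepsilon$ of such bundles,
\[
\lambda_{-1}^{-1}(\ov E'^\vee)\,\lambda_{-1}^{-1}(\ov E''^\vee)-\lambda_{-1}^{-1}(\ov E^\vee)=\widetilde\Td_g(\ov\varepsilon).
\]
\end{lem}

We fix a K\"ahler form $\omega^X$ on $X(\C)$. Submanifolds and relative tangent bundles carry the induced metrics, and normal bundles carry the quotient metrics. We abbreviate $\lambda=\lambda_{-1}(\ov N^\vee)$. Since $N$ has no invariant part,
\begin{equation}\label{lamform}
\lambda\cdot\alpha=\Td_g^{-1}(\ov N)\wedge\alpha\qquad\text{for }\alpha\in\At(Z).
\end{equation}

\section{Analytic preliminaries}

\subsection{The Bott-Chern current of the fixed point subscheme}

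Let $(\ov E,v)$ be a bounded homological complex of hermitian bundles on $Z$, or only on $Z(\C)$. We call it \emph{standard} if its homology $H$ is locally free. The kernel and the image of $v$ are then subbundles, and $H$ carries the subquotient metric. Let $\nabla$ be the Chern connection, let $N_H$ be multiplication by $k$ on $E_k$, and let $\Phi$ multiply $2p$-forms by $(2\pi i)^{-p}$. For $u\geq0$ put
\[
C_u=\nabla+\sqrt u\,(v+v^*),\qquad
\theta_{\ov E}(u)=\Phi\,\mathrm{Tr_s}\big[N_H\,g\exp(-C_u^2)\big]\in A(Z).
\]

Let $\mathcal F$ be the vector space of continuous functions $\theta:[0,\infty]\to A(Z)$ such that, in every $C^l$-norm, $\theta(u)-\theta(0)=O(u^{1/2})$ near $0$ and $\theta(u)-\theta(\infty)=O(u^{-1/2})$ near $\infty$. The limit theorem for superconnections of finite rank \cite[Theorem 9.2]{BGV} gives
\[
\theta_{\ov E}\in\mathcal F,\qquad \theta_{\ov E}(\infty)=\sum_k(-1)^kk\,\ch_g(\ov H_k).
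\]
For $\theta\in\mathcal F$, the function
\[
\frac1{\Gamma(s)}\int_0^\infty u^{s-1}\big(\theta(u)-\theta(\infty)\big)\,\mathrm du,\qquad 0<\mathrm{Re}(s)<\tfrac12,
\]
continues holomorphically to $s=0$, where its value is $\theta(0)-\theta(\infty)$. Let $J(\theta)$ be its derivative at $0$. The map $J$ is linear. Replacing $\theta(u)$ by $\theta(cu)$ with $c>0$ multiplies the function by $c^{-s}$, so
\begin{equation}\label{dilate}
J\big(\theta(c\,\cdot)\big)=J(\theta)-\big(\theta(0)-\theta(\infty)\big)\log c .
\end{equation}

Define $T_g(\ov E)=J(\theta_{\ov E})$. This form is additive for orthogonal sums of complexes, and it vanishes if $v=0$. For exact complexes it is the usual superconnection representative of the Bott-Chern class (\cite[Corollary 1.30]{BGS}, applied to each eigenbundle of $g$):
\begin{equation}\label{exact}
T_g(\ov E)=-\widetilde\ch_g(\ov E)\quad\text{in }\At(Z)\qquad\text{if $E$ is exact.}
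\end{equation}

Now let $\ov\eta$ be a hermitian bundle on $Z$ and let $\xi$ be a resolution of $i_*\eta$. There are canonical isomorphisms
\begin{equation}\label{tor}
H_k(\xi|_Z)\cong\wedge^kN^\vee\otimes\eta
\end{equation}
\cite[Exp. VII, 2.5]{SGA6}, so $\xi|_Z$ is standard. A metric on $\xi$ satisfies \emph{Bismut's assumption (A)} if the isomorphisms (\ref{tor}) are isometries. Such metrics exist \cite[Proposition 3.5]{Bi}.

For such a metric, Bismut defines the singular current $T_g(\ov\xi)$ by the above regularization of $\theta=\theta_{\ov\xi|_Z}$ \cite[Section VI]{Bi}. Because our submanifold is the whole fixed locus, his counterterm is the smooth form
\[
(\Td_g^{-1})'(\ov N)\,\ch_g(\ov\eta)=-\sum_k(-1)^kk\,\ch_g(\wedge^k\ov N^\vee\otimes\ov\eta)=-\theta(\infty).
\]
Thus $T_g(\ov\xi)$ is by definition the smooth form $T_g(\ov\xi|_Z)$, and we may set
\[
\kappa(\ov\xi)=[\ov\xi]+T_g(\ov\xi)\in\Kh(X,\mu_n).
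\]

\subsection{The immersion formula of Bismut and Ma}

Let $f:X\to Y$ be smooth over $\C$ and write $\varphi=f_{\mu_n}:Z\to Y_{\mu_n}$. The map $\varphi$ is also smooth over $\C$, and $\int$ will denote integration along its fibres. An $f$-acyclic hermitian bundle $\ov E$ has a direct image $\ov{f_*E}$, endowed with the $L^2$-metric, and an equivariant analytic torsion form $T_g(\omega^X,h^E)\in\At(Y_{\mu_n})$ \cite{Ma1}. This form depends only on the restriction of the data over $Y_{\mu_n}(\C)$. We write $R_g$ for Bismut's equivariant $R$-genus (cf. \cite{Bi}), an additive characteristic class represented by closed forms.

\begin{thm}[Bismut-Ma]\label{BM}
Suppose that the action on $Y$ is trivial. Let $\ov\xi$ be an $f$-acyclic resolution of $i_*\ov\eta$ satisfying (A), so that $\eta$ is $\varphi$-acyclic. Let $\ov\Xi$ be the exact complex $\cdots\to\ov{f_*\xi_1}\to\ov{f_*\xi_0}\to\ov{\varphi_*\eta}\to0$, with $\varphi_*\eta$ in degree $0$. Then, in $\At(Y)$,
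\begin{multline*}
\sum_k(-1)^kT_g(\omega^X,h^{\xi_k})-T_g(\omega^Z,h^\eta)+\widetilde\ch_g(\ov\Xi)\\
=\int\Td_g(\ov{Tf})\,T_g(\ov\xi)+\int\Td_g(T\varphi)\,R_g(N)\,\ch_g(\eta).
\end{multline*}
\end{thm}

\begin{proof}
Let $\ov{\mathcal T}$ be the sequence $0\to\ov{T\varphi}\to\ov{Tf}|_{Z(\C)}\to\ov N\to0$. By \cite[Theorems 0.1 and 0.2]{BM}, the left-hand side is the fibre integral of
\begin{multline*}
\Td_g(\ov{Tf})\,T_g(\ov\xi)+\widetilde\Td_g(\ov{\mathcal T})\,\Td_g^{-1}(\ov N)\,\ch_g(\ov\eta)\\
+\Td_g(Tf)R_g(Tf)\sum_k(-1)^k\ch_g(\xi_k)-\Td_g(T\varphi)R_g(T\varphi)\,\ch_g(\eta).
\end{multline*}
The eigenbundles of $g$ split $\ov{\mathcal T}$ orthogonally, so the second term vanishes. By (\ref{tor}), $\sum_k(-1)^k\ch_g(\xi_k)=\Td_g^{-1}(N)\ch_g(\eta)$ modulo the image of $\mathrm{dd}^c$. The additivity of $R_g$ now gives the result.
\end{proof}

Theorem~\ref{BM} involves only the complex points of $X$ and $Y$, and it includes the case $\eta=0$.

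\section{Rescaled metrics and arithmetic concentration}

Following Tang, we define $i_*:\Kh(Z,\mu_n)\to\Kh(X,\mu_n)$ by
\[
i_*\ov\eta=\kappa(\ov\xi),\qquad i_*\alpha=\Td_g^{-1}(\ov N)\wedge\alpha ,
\]
where $\ov\xi$ is any resolution of $i_*\ov\eta$ satisfying (A).

\begin{thm}[Arithmetic concentration theorem]\label{conc}
The map $i_*$ is well defined and induces an isomorphism $\Kh(Z,\mu_n)_\rho\to\Kh(X,\mu_n)_\rho$, with inverse $\lambda^{-1}\cdot\tau$.
\end{thm}

This theorem and the fixed point formula will both be deduced from Proposition~\ref{lift}. We first study how $T_g$ changes when a metric is rescaled.

\begin{defn}
A function $(0,\infty)\to\At(Z)$ is \emph{negligible} if it has the form
\[
t\longmapsto\sum_{j=1}^d t^j(\alpha_j+\beta_j\log t),\qquad\alpha_j,\beta_j\in\At(Z).
\]
\end{defn}

\begin{defn}
Let $(E,v,h)$ be a standard complex. A \emph{weight decomposition of order $r$} is a smooth orthogonal decomposition $E=\bigoplus_{w\in\Z}E^w$ on $Z(\C)$, compatible with the grading, with $g$ and with $F_\infty$, such that each $E^{\geq w}$ is a holomorphic subbundle and $v(E^w)\subset E^{w+r}$. We then put
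\[
h_t=\bigoplus_wt^{2w}\,h|_{E^w}\qquad(t>0).
\]
We denote by $\gr E$ the same smooth complex with the holomorphic structure of $\bigoplus_wE^{\geq w}/E^{>w}$. It is again standard.
\end{defn}

\begin{lem}\label{scale}
For any weight decomposition, $T_g(E,h_t)-T_g(\gr E,h_t)$ is negligible.
\end{lem}

\begin{proof}
Write $\ov\partial^E=\ov\partial^{\gr E}+\sum_{j\geq1}a_j$, where $a_j$ is an $\mathrm{End}(E)$-valued $(0,1)$-form which raises weights by $j$. Let $S_t$ be multiplication by $t^w$ on $E^w$. It is an isometry from $h_t$ to $h$ which commutes with $N_H$ and $g$. Conjugation by $S_t$ fixes $\ov\partial^{\gr E}$, multiplies $a_j$ by $t^j$ and multiplies $v$ by $t^r$. A unitary connection is determined by its $(0,1)$-part. Hence $S_t$ conjugates the superconnection $C_u$ of $(E,h_t)$ into
\[
C^0_{t^{2r}u}+a(t),\qquad a(t)=\sum_{j\geq1}t^j(a_j-a_j^*),
\]
where $C^0_u$ is the superconnection of $(\gr E,h)$.

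The difference $(C^0_u+a(t))^2-(C^0_u)^2=[C_u^0,a(t)]+a(t)^2$ is a polynomial in $t$ whose coefficients are $\mathrm{End}(E)$-valued forms of positive degree. Duhamel's expansion of the exponential in this difference therefore stops at order $\dim_\R Z(\C)$. Consequently
\[
\Phi\,\mathrm{Tr_s}\big[N_H\,g\exp\big(-(C^0_u+a(t))^2\big)\big]=\sum_{j=0}^dt^j\theta_j(u),
\]
with $d$ independent of $u$ and $\theta_0=\theta_{(\gr E,h)}$. Applying the conjugation to $E$, and then to $\gr E$ (for which $a(t)=0$), we obtain
\[
\theta_{(E,h_t)}(u)=\sum_{j=0}^dt^j\theta_j(t^{2r}u),\qquad
\theta_{(\gr E,h_t)}(u)=\theta_0(t^{2r}u).
\]
The first identity shows that $\sum_jt^j\theta_j\in\mathcal F$ for each $t>0$. Taking $d+1$ values of $t$ and inverting a Vandermonde matrix, we find that each $\theta_j$ lies in $\mathcal F$. By (\ref{dilate}),
\[
T_g(E,h_t)-T_g(\gr E,h_t)=\sum_{j=1}^dt^j\Big(J(\theta_j)-2r\big(\theta_j(0)-\theta_j(\infty)\big)\log t\Big).\qedhere
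\]
\end{proof}

\begin{prop}\label{lift}
Let $\ov\eta$ be a hermitian bundle on $Z$ and let $\xi$ be a resolution of $i_*\eta$. There are finitely many metrics $h^{(m)}$ on $\xi$ satisfying (A), and rational numbers $c_m$ with $\sum_mc_m=1$, such that the element
\[
x=\sum_mc_m\,\kappa(\xi,h^{(m)})\in\Kh(X,\mu_n)_\rho
\]
satisfies $\tau(x)=\lambda\cdot\ov\eta$.
\end{prop}

\begin{proof}
Choose a metric $h$ satisfying (A). Put $E=\xi|_Z$ and consider the graded vector bundles
\[
B=\mathrm{Im}\,v,\qquad V=\mathrm{Ker}\,v,\qquad H=V/B,\qquad Q=E/V
\]
on $Z$. Then
\[
E^1=B,\qquad E^0=V\cap B^\perp,\qquad E^{-1}=V^\perp
\]
is a weight decomposition of order $2$. A subscript $t$ will indicate the metric induced by $h_t$. The metric on $H$ does not depend on $t$, and $[\ov H]=\lambda\cdot\ov\eta$ by (A).

For each $t$, extend $h_t$ to a metric on $\xi$ by a partition of unity, and average it over the finite group generated by $g$ and $F_\infty$. The resulting metric, still written $h_t$, satisfies (A).

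Write $\equiv$ for equality in $\Kh(Z,\mu_n)$ up to a negligible function of $t$. The exact sequences
\[
0\to B_k\to V_k\to H_k\to0,\qquad 0\to V_k\to E_k\to Q_k\to0
\]
inherit weight decompositions of order $0$, and their graded complexes are orthogonally split. By Lemma~\ref{scale} and (\ref{exact}), their Bott-Chern classes for the metrics $h_t$ are negligible. Thus
\[
[\ov E_t]\equiv[\ov B_t]+[\ov H]+[\ov Q_t].
\]
The complex $\gr E$ is the orthogonal sum of $H$, with zero differential, and of the exact complex $Q\oplus B$ given by the isomorphisms $v:Q_k\to B_{k-1}$. Both are defined over $Z$. So Lemma~\ref{scale} and (\ref{exact}) also give
\[
T_g(\ov E_t)\equiv T_g(\gr E,h_t)=-[\ov B_t]-[\ov Q_t].
\]
Adding the two relations, we obtain
\begin{equation}\label{expansion}
\tau\kappa(\xi,h_t)=\lambda\cdot\ov\eta+\sum_{j=1}^dt^j(\alpha_j+\beta_j\log t)
\end{equation}
for some $d$ and some $\alpha_j,\beta_j\in\At(Z)$.

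Let $h^{(m)}=h_{2^m}$ and define the $c_m$ by
\[
\sum_mc_mz^m=\prod_{j=1}^d\Big(\frac{z-2^j}{1-2^j}\Big)^2 .
\]
This polynomial equals $1$ at $z=1$ and has a double root at each $2^j$. Hence $\sum_mc_m=1$ and $\sum_mc_m2^{mj}=\sum_mc_m\,m\,2^{mj}=0$ for $1\leq j\leq d$. The map $\At(Z)\to\Kh(Z,\mu_n)_\rho$ is additive, hence $\Q$-linear, so (\ref{expansion}) yields $\tau(x)=\lambda\cdot\ov\eta$.
\end{proof}

The rest of this section is not needed for the fixed point formula.

\begin{proof}[Proof of Theorem~\ref{conc}]
Let $\ov\chi:0\to\ov\eta'\to\ov\eta\to\ov\eta''\to0$ be exact on $Z$. Lift it to an exact sequence of resolutions satisfying (A), and let $\ov\varepsilon_k$ be the sequence in degree $k$. The additivity theorem \cite[Theorem 3.14]{KR1} states that
\[
T_g(\ov\xi')-T_g(\ov\xi)+T_g(\ov\xi'')=\Td_g^{-1}(\ov N)\,\widetilde\ch_g(\ov\chi)-\sum_k(-1)^k\widetilde\ch_g(\ov\varepsilon_k).
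\]
It follows that $\kappa(\ov\xi')-\kappa(\ov\xi)+\kappa(\ov\xi'')=i_*\widetilde\ch_g(\ov\chi)$. If $\eta'=0$ and $\ov\eta=\ov\eta''$, then $\kappa(\ov\xi')=0$ by (\ref{exact}), so $\kappa(\ov\xi)=\kappa(\ov\xi'')$. As two resolutions are quotients of a third, $i_*\ov\eta$ is independent of all choices. The general case shows that $i_*$ respects the relations. It is $R(\mu_n)$-linear, because tensoring with $I$ multiplies $T_g$ by $\zeta_n$.

The element $x$ of Proposition~\ref{lift} is now equal to $i_*\ov\eta$. Together with (\ref{lamform}), this shows that $\tau\circ i_*$ is multiplication by the unit $\lambda$ on $\Kh(Z,\mu_n)_\rho$. The image of $i_*$ contains all form classes, and it maps onto $K_0(X,\mu_n)_\rho$ by Proposition~\ref{span}. By (\ref{seq}), $i_*$ is surjective.
\end{proof}

\section{Relative fixed point formula of Lefschetz type}

Let $f:X\to Y$ be a morphism of equivariant arithmetic varieties which is smooth over $\C$. We recall the usual construction of the push-forward (cf. \cite{KR1,T1}), with its justification.

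\begin{defn}
For an $f$-acyclic hermitian bundle $\ov E$ and for $\alpha\in\At(Z)$, set
\[
f_*\ov E=\ov{f_*E}-T_g(\omega^X,h^E),\qquad f_*\alpha=\int\Td_g(\ov{Tf})\wedge\alpha .
\]
\end{defn}

\begin{lem}
These formulae define an $R(\mu_n)$-linear map $f_*:\Kh(X,\mu_n)\to\Kh(Y,\mu_n)$.
\end{lem}

\begin{proof}
Let $\Kh^{\rm ac}$ be defined like $\Kh(X,\mu_n)$, but with $f$-acyclic bundles only. Apply Theorem~\ref{BM} with $\eta=0$ to the fibration over $Y_{\mu_n}(\C)$. By (\ref{exact}), it gives $f_*\ov E'-f_*\ov E+f_*\ov E''=f_*\widetilde\ch_g(\ov\varepsilon)$ for every exact sequence $\ov\varepsilon$ of $f$-acyclic bundles. So $f_*$ is defined on $\Kh^{\rm ac}$. It is $R(\mu_n)$-linear, since tensoring with $I$ multiplies the torsion form by $\zeta_n$.

The map $\Kh^{\rm ac}\to\Kh(X,\mu_n)$ is bijective by the standard resolution argument. Indeed, in the notation of Section 2, the exact Koszul complex of $s_0^m,\ldots,s_e^m$ gives a relation $1=y_m$. Here $y_m$ is an $R(\mu_n)$-combination of a form class and of bundles $\ov L^j$ with $j\geq m$. If $E$ and all these $E\otimes L^j$ are $f$-acyclic, then $\ov E\cdot y_m=\ov E$ already holds in $\Kh^{\rm ac}$. For arbitrary $\ov E$ and large $m$, the element $\ov E\cdot y_m$ makes sense in $\Kh^{\rm ac}$, and comparison with $\ov E\cdot y_m\cdot y_{m'}$ shows that it is independent of $m$. Multiplication by $y_m$ fixes form classes and preserves the relations, so it provides the inverse.
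\end{proof}

Assume now that $f$ is flat and that $W=f^{-1}(Y_{\mu_n})$ is regular. Then $W$ is an equivariant arithmetic variety with fixed point subscheme $Z$. Give the normal bundle $N_{Y/Y_{\mu_n}}$ the quotient metric of a K\"ahler metric on $Y(\C)$, and let $\ov N_Y$ be its pull-back to $Z$. By flatness we have an exact sequence
\[
\ov{\mathcal N}:\quad0\to\ov N_{W/Z}\to\ov N\to\ov N_Y\to0 .
\]
Put
\[
M(f)=\Big(\lambda_{-1}^{-1}(\ov N^\vee)\,\lambda_{-1}(\ov N_Y^\vee)+\widetilde\Td_g(\ov{\mathcal N})\,\Td_g^{-1}(\ov N_Y)\Big)\cdot\big(1-R_g(N)+R_g(N_Y)\big).
\]
If the action on $Y$ is trivial, this is $\lambda^{-1}\cdot(1-R_g(N))$, which makes sense without flatness.

\begin{thm}[Relative fixed point formula]\label{main}
Suppose that $f$ is flat and $f^{-1}(Y_{\mu_n})$ is regular, or else that the action on $Y$ is trivial. Then for every $x\in\Kh(X,\mu_n)_\rho$,
\[
\tau(f_*x)={f_{\mu_n}}_*\big(M(f)\cdot\tau(x)\big)\qquad\text{in }\Kh(Y_{\mu_n},\mu_n)_\rho .
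\]
\end{thm}

\begin{proof}
Suppose first that the action on $Y$ is trivial. Both sides are $R(\mu_n)_\rho$-linear in $x$. By (\ref{seq}), it suffices to treat the form classes and one lift of each class $[i_*\eta]$ of Proposition~\ref{span}.

Let $\alpha\in\At(Z)$. Since $R_g(N)$ is closed, $R_g(N)\cdot\alpha=0$, and so $M(f)\cdot\alpha=\Td_g(\ov N)\wedge\alpha$ by (\ref{lamform}). The orthogonal splitting $\ov{Tf}|_{Z(\C)}=\ov{T\varphi}\oplus\ov N$ gives
\[
\varphi_*(M(f)\cdot\alpha)=\int\Td_g(\ov{T\varphi})\,\Td_g(\ov N)\wedge\alpha=f_*\alpha .
\]

Next let $\xi$ be an $f$-acyclic resolution of $i_*\eta$, and fix a metric on $\eta$. For any metric on $\xi$ satisfying (A), the relation $[\ov\Xi]=\widetilde\ch_g(\ov\Xi)$ identifies the left-hand side of Theorem~\ref{BM} with $\varphi_*\ov\eta-f_*[\ov\xi]$. The right-hand side is $f_*T_g(\ov\xi)+\varphi_*(R_g(N)\cdot\ov\eta)$. Therefore
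\[
f_*\kappa(\ov\xi)=\varphi_*\big((1-R_g(N))\cdot\ov\eta\big).
\]
Take $x=\sum_mc_m\kappa(\xi,h^{(m)})$ as in Proposition~\ref{lift}. Since $\sum_mc_m=1$, this element lifts $[i_*\eta]$ and satisfies
\[
f_*x=\varphi_*\big((1-R_g(N))\cdot\ov\eta\big)=\varphi_*\big((1-R_g(N))\cdot\lambda^{-1}\cdot\tau(x)\big).
\]
This proves the theorem when the action on $Y$ is trivial.

The remaining case follows by base change, as in \cite{T1}. Let $f':W\to Y_{\mu_n}$ be the restriction of $f$. Since $f$ is flat and projective, an $f$-acyclic bundle restricts to an $f'$-acyclic bundle, and its direct image is locally free and commutes with base change. The $L^2$-metrics, torsion forms and fibre integrals of $f$ and $f'$ agree over $Y_{\mu_n}(\C)$. Hence, by the first case,
\[
\tau(f_*x)=f'_*(x|_W)=\varphi_*\Big(\lambda_{-1}^{-1}(\ov N_{W/Z}^\vee)\cdot\big(1-R_g(N_{W/Z})\big)\cdot\tau(x)\Big).
\]
Apply Lemma~\ref{lambda} to $\ov{\mathcal N}$ and multiply by $\lambda_{-1}(\ov N_Y^\vee)$. This identifies $\lambda_{-1}^{-1}(\ov N_{W/Z}^\vee)$ with the first factor of $M(f)$. The additivity of $R_g$ identifies $1-R_g(N_{W/Z})$ with the second.
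\end{proof}

\begin{rem}
For $Y=\mathrm{Spec}(D)$, Theorem~\ref{main} is the fixed point formula of \cite{KR1} localized at $\rho$, because $R_g(N)\cdot R_g(N)=0$ and hence $1-R_g(N)=(1+R_g(N))^{-1}$.
\end{rem}

\begin{thebibliography}{SGA6}

\bibitem[BC]{BC} R. Bott and S. S. Chern, \emph{Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections}, Acta Math. \textbf{114} (1965), 71--112.

\bibitem[BFQ]{BFQ} P. Baum, W. Fulton and G. Quart, \emph{Lefschetz-Riemann-Roch for singular varieties}, Acta Math. \textbf{143} (1979), 193--211.

\bibitem[BGS]{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I}, Comm. Math. Phys. \textbf{115} (1988), 49--78.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[Bi]{Bi} J.-M. Bismut, \emph{Equivariant immersions and Quillen metrics}, J. Differential Geom. \textbf{41} (1995), 53--157.

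\bibitem[BM]{BM} J.-M. Bismut and X. Ma, \emph{Holomorphic immersions and equivariant torsion forms}, J. reine angew. Math. \textbf{575} (2004), 189--235.

\bibitem[KR1]{KR1} K. K\"ohler and D. Roessler, \emph{A fixed point formula of Lefschetz type in Arakelov geometry I: statement and proof}, Invent. Math. \textbf{145} (2001), 333--396.

\bibitem[KR2]{KR2} K. K\"ohler and D. Roessler, \emph{A fixed point formula of Lefschetz type in Arakelov geometry II: a residue formula}, Ann. Inst. Fourier \textbf{52} (2002), 81--103.

\bibitem[Ma1]{Ma1} X. Ma, \emph{Submersions and equivariant Quillen metrics}, Ann. Inst. Fourier \textbf{50} (2000), 1539--1588.

\bibitem[Ma2]{Ma2} X. Ma, \emph{Formes de torsion analytique et familles de submersions II}, Asian J. Math. \textbf{4} (2000), 633--668.

\bibitem[Qa]{Qa} G. Quart, \emph{Localization theorem in $K$-theory for singular varieties}, Acta Math. \textbf{143} (1979), 213--217.

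\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann-Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[T1]{T1} S. Tang, \emph{Concentration theorem and relative fixed point formula of Lefschetz type in Arakelov geometry}, J. reine angew. Math. \textbf{665} (2012), 207--235; arXiv:1002.1903.

\bibitem[T2]{T2} S. Tang, \emph{Uniqueness of equivariant singular Bott-Chern classes}, arXiv:1005.5025.

\bibitem[T3]{T3} S. Tang, \emph{A Lefschetz fixed point formula for singular arithmetic schemes with smooth generic fibres}, Doc. Math. \textbf{15} (2010), 1049--1108.

\bibitem[T4]{T4} S. Tang, \emph{An arithmetic Lefschetz-Riemann-Roch theorem}, with an appendix by X. Ma, Proc. London Math. Soc. (2021); arXiv:1503.07751.

\bibitem[Ta]{Ta} H. Tamvakis, \emph{Bott-Chern forms and arithmetic intersections}, arXiv:alg-geom/9611005.

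\bibitem[Th]{Th} R. W. Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\end{thebibliography}

\end{document}
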